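\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Qp}{\QQ_p}
\newcommand{\Zp}{\ZZ_p}
\newcommand{\Af}{\mathbf{A}_{\mathrm f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\hPi}{\widehat{\Pi}}
\newcommand{\Mir}{\mathrm{Mir}}
\newcommand{\Kir}{\mathrm{Kir}}
\newcommand{\sph}{\mathrm{sph}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Hom}{Hom}
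\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\HT}{HT}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Universal Siegel eigenforms and $p$-adic $L$-functions on big parabolic eigenvarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct universal Siegel eigenforms, in every genus, over big parabolic eigenvarieties whose Levi subgroup is $\GL_2$ times a torus. No slope condition is imposed on the $\GL_2$ factor. As an application we obtain an anticyclotomic spinor $p$-adic $L$-function over the big Klingen eigenvariety of $\GSp_4$.
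\end{abstract}

\maketitle

\section{Introduction}

To vary a $p$-adic $L$-function in a family, one usually begins with a family of eigenforms. For $\GL_2$ the best possible such family exists. By a theorem of Gouv\^ea \cite{Gou}, $p$-depleted $p$-adic modular forms are dual to the big Hecke algebra, so there is a universal eigenform over the whole of its spectrum. Loeffler \cite{Loe} used this form to build $p$-adic $L$-functions on universal deformation spaces, and conjectured that in general they live on \emph{big parabolic eigenvarieties}. He observed that already for the Klingen parabolic of $\GSp_4$ no construction on the big eigenvariety was known.

The first obstacle is that Gouv\^ea's duality rests on the formula $a_n(f)=a_1(T_nf)$. For Siegel forms there is no such formula: Hecke operators never relate the Fourier coefficients of two quadratic forms which are not similar over $\QQ$. The known families of Siegel eigenforms (see \cite{Hid,AIP,MTW}) are cut out by ordinarity or finite slope conditions which leave a finite-dimensional space in each weight. In genus $g$ they have dimension at most $g+1$.

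In this paper we extend the duality to every genus. Let $P\subset\GSp_{2g}$ be the parabolic whose Levi subgroup has the long simple root as its only simple root; for $g=2$ this is the Klingen parabolic. Its big Hecke algebra $\cT$ has relative dimension at least $g+2$. We consider cusp forms of all cohomological weights and all $p$-power levels which are $P$-ordinary and are \emph{killed} by the Siegel operator $U_p$. After localising at a generic non-Eisenstein maximal ideal, we prove the following.
\begin{itemize}
\item The Fourier coefficients of these forms generate a \emph{finitely generated} $\cT$-module, whose generic rank is the classical multiplicity (Theorem \ref{thm:main}). In particular, one finite set of coefficients plays the role of $a_1$ for all these eigenforms at once.
\item For $g=2$ and tame level $1$ the rank is one (Proposition \ref{prop:genus2}). So ratios of Fourier coefficients are meromorphic functions on the big eigenvariety.
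\item In the same setting, Bessel periods, which are square roots of central values for $\GSp_4\times\GL_2$ with the second form of CM type, are interpolated by a measure over the big Klingen eigenvariety (Theorem \ref{thm:bessel}). For a single form of scalar weight such a measure is due to Hsieh and Yamana \cite{HY}.
\end{itemize}

The proof lifts each Fourier coefficient to a Galois-equivariant functional on completed \'etale cohomology, with values in a period module. Functionals of this kind are controlled by Colmez's functor for the $\GL_2$ in the Levi subgroup. For modular curves, the lift of $a_1$ and its relation to $(\varphi,\Gamma)$-modules are due to Colmez and Wang \cite{CW}, who used $q$-expansions in this way to describe completed cohomology (see also \cite{How} for Kirillov models on Igusa varieties). We argue in the opposite direction. The new geometric step is \S\ref{ss:ord}, where the ordinary projector turns a coefficient in $g(g+1)/2$ variables into a Kirillov functional for the Levi subgroup.

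The method applies to periods of holomorphic forms. It does not reach the cyclotomic $p$-adic $L$-function of \cite{LPSZ}, which is built from coherent $H^2$, so that part of Loeffler's problem is not settled here.

\section{Big eigenvarieties for $\GSp_{2g}$}

\subsection{Notation}

Fix $g\ge2$ and a prime $p>2g+1$, and put $d=g(g+1)/2$. Let $E/\Qp$ be a large enough finite extension, with integers $\cO$ and residue field $\mathbf F$. Let $C=\mathbf C_p$ and $\Gamma_p=\operatorname{Gal}(\overline{\QQ}_p/\Qp)$. The cyclotomic character $\chi$ has Hodge--Tate weight $+1$. For a group scheme $H$ we write $H_0=H(\Zp)$.

Let $G=\GSp_{2g}$, with standard basis $e_1,\dots,e_g,f_1,\dots,f_g$, and let $Q=MU$ be the Siegel parabolic. We write
\[ u(X)=\begin{pmatrix}1&X\\0&1\end{pmatrix}\in U,\qquad m=\begin{pmatrix}A&0\\0&\nu\,{}^t\!A^{-1}\end{pmatrix}\in M,\qquad \delta(\nu)=\begin{pmatrix}\nu&0\\0&1\end{pmatrix}. \]
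Note that $\delta$ is central in $M$. For $T$ symmetric put $T[m]=\nu^{-1}\,{}^t\!ATA$. We give $U_0$ volume $1$.

Let $P=LN$ be the stabiliser of the flag $\langle e_1\rangle\subset\dots\subset\langle e_1,\dots,e_{g-1}\rangle$. Then $N=N'\ltimes U'$, where $N'\subset M$ is the upper unipotent group of $\GL_g$ and $U'=\{u(X):X_{gg}=0\}$. We have $L=\GL_2\times\GL_1^{g-1}$, where $\GL_2$ acts naturally on $(e_g,f_g)$, by the determinant on the other $e_i$, and trivially on the other $f_i$. Thus $\left(\begin{smallmatrix}\nu&0\\0&1\end{smallmatrix}\right)\in\GL_2$ is $\delta(\nu)$, and $u_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ is $u(\operatorname{diag}(0,\dots,0,b))$. Put
\[ \Mir=\{u_b\,\delta(a):a\in\Zp^\times,\ b\in\Zp\}. \]
Finally, let $t\in M(\Qp)$ have $A=\operatorname{diag}(p^{g-1},\dots,p,1)$ and $\nu=1$. It is central in $L$ and contracts $N_0$.

\subsection{The ordinary part}

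Fix a tame level $K^p$ containing $\delta(\widehat\ZZ^{p,\times})$, for instance level $1$ or a paramodular level. Let $Y_K$ be the Siegel variety of level $K=K^pK_p$ over $\overline\QQ$. It may be a stack, but its stabilisers have order prime to $p$. Fix a maximal ideal $\fm$ of the spherical Hecke algebra at the good primes $\ell\neq p$. We assume throughout:

\begin{hypothesis}\label{hyp}
For all open $K_p\subset G_0$, the map $H^i_c(Y_K,\mathbf F)_\fm\to H^i(Y_K,\mathbf F)_\fm$ is an isomorphism, and both groups vanish for $i\ne d$.
\end{hypothesis}

By the main theorem of \cite{YZ}, this holds if $\fm$ does not occur in the boundary cohomology and is generic at some odd good prime $\ell$ (no root takes the value $\ell$ on its Satake parameter).

Let $\pi=\varinjlim_{K_p}H^d(Y_K,E/\cO)_\fm$. By the hypothesis, it is admissible and injective as a smooth representation of $G_0$. Hence $\pi^H=H^d(Y_{K^pH},E/\cO)_\fm$ for each closed subgroup $H$ of a conjugate of $G_0$, where the right side is the colimit over open levels containing $H$. If $l\in L(\Qp)$ satisfies $lN_0l^{-1}\subset N_0$, it acts on $\pi^{N_0}$ by
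\[ l*v=\sum_{n\in N_0/lN_0l^{-1}}nlv. \]
Put $\cU_P=t*$ and $e=\lim\cU_P^{r!}$, and define
\[ \Pi=e\,\pi^{N_0},\qquad \hPi=\Hom(E/\cO,\Pi)[1/p]. \]
We suppose $\Pi\neq0$. The $*$-action extends to an admissible action of $L(\Qp)$ on $\Pi$ \cite{Eme}, which commutes with the Galois action, and $\Pi$ is injective for $L_0$ \cite[\S4]{BD}. So $\hPi$ is a direct summand of some $C(L_0,E)^r$. On vectors fixed by $\Mir$ we also have the Siegel operator $\cU_Q=\sum_{b\bmod p}u_b\,\delta(p)*$.

A \emph{weight} will mean an irreducible algebraic representation $W$ of $G$, with a highest weight vector $w$ fixed by $\delta$. (Every irreducible representation has a unique twist of this kind.) Then $W^N|_{\GL_2}=\Sym^k\otimes\det^{-k}$ for some $k\ge0$. Put $H_W=\varinjlim H^d(Y_K,W^\vee)_\fm$. Hida's control theorem, in the form of \cite[\S2.2]{CN}, says that
\begin{equation}\label{eq:control}
\{\text{locally $W^N$-algebraic vectors of }\hPi\}=e\,(H_W\otimes W)^{N_0}.
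\end{equation}

\subsection{The Hecke algebra}

Let $\bV$ be Colmez's exact covariant functor \cite[\S IV]{Col}. We use the following results of Pa\v sk\=unas \cite{Pas13}; see also \cite{PT}.
\begin{enumerate}[(P1)]
\item On each block of locally admissible torsion representations of $\GL_2(\Qp)$ with a central character, a ring of $2$-dimensional pseudo-deformations of $\Gamma_p$ acts functorially. An admissible object killed by an open ideal of this ring has finite length.
\item An admissible unitary Banach representation on which this ring acts through an absolutely irreducible representation $r$ is a finite direct sum of copies of one irreducible $\Pi(r)$, and $\bV(\Pi(r))=r$.
\end{enumerate}
The centre of $L(\Qp)$ acts on $\Pi$ through a complete semi-local Noetherian ring. As $p$ is odd, we can twist away the pro-$p$ part of the central character of $\GL_2$, apply (P1), and twist back. Only finitely many blocks occur, by admissibility. This gives a pseudo-character $\mathbf r$ of $\Gamma_p$ with values in the centre of $\operatorname{End}_L(\Pi)$. Together with the centre of $L(\Qp)$, its values topologically generate a Noetherian ring $\cZ$.

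\begin{definition}
Let $\cT^\sph\subset\operatorname{End}(\Pi)$ be the closure of the spherical Hecke algebra, and $\cT$ the closed subalgebra generated by $\cT^\sph$ and $\cZ$.
\end{definition}

The ring $\cT^\sph$ is the localisation at $\fm$ of the algebra proposed in \cite{Loe}. Adjoining $\cZ$ is the analogue of adjoining $U_p$ and the diamond operators in Hida theory. We compare the two rings for $g=2$ in \S\ref{ss:sph}. The next proposition follows the method of \cite{BD}, \cite{Din} and \cite[\S3]{Pan}.

\begin{proposition}\label{prop:T}
The ring $\cT$ is finite over $\cZ$ and reduced, and its irreducible components have relative dimension at least $g+2$ over $\cO$. There is a Zariski-dense set of points $x$ of $\Spec\cT[1/p]$, which we call \emph{good}, such that $x$ occurs in $\Hom_{L_0}(W^N,\hPi)$ for some weight $W$, and $r_x$ is absolutely irreducible with Hodge--Tate weights $\{1,-k\}$.
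\end{proposition}

\begin{proof}
By (P1), the part of $\Pi$ killed by the Jacobson radical of $\cZ$ has finite length. Let $J$ be the sum of the injective envelopes of the irreducible objects in our blocks. By Nakayama's lemma $\Hom_{\GL_2}(\Pi,J)$, formed after the above twist, is finite over $\cZ$. As $\cT$ acts faithfully on it, $\cT$ is finite over $\cZ$.

Next, $\cT$ acts faithfully on $\hPi^{\Mir}$. Indeed, if $\tau$ kills this space, then $\tau\hPi^{\mathrm{sm}}$ has no $\Mir$-invariants. By the Kirillov model its irreducible subquotients are finite-dimensional, so $\SL_2$ acts trivially on it. Smooth vectors are dense, and $C(L_0,E)$ has no non-zero continuous $\SL_2(\Zp)$-invariant functional. Hence $\tau=0$.

Polynomial functions are dense in $C(L_0/\Mir,E)$. Multiplying by the $(p-1)p^n$-th power of a suitable character of $L/\GL_2$, with $n$ large, makes their highest weights dominant for $G$ and changes them arbitrarily little. So the vectors $h(w)$, for weights $W$ and $h\in\Hom_{L_0}(W^N,\hPi)$, span a dense subspace of $\hPi^\Mir$.

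The representation $H_W$ is interior cohomology, so it is semisimple. An irreducible local component at $p$ contributes at most a line to $\Hom_{L_0}(W^N,\hPi)$. This is because the spherical constituents in the Jacquet module of an unramified principal series are indexed by the cosets of the Weyl group of $L$. Ordinarity puts the Newton point on the corresponding face of the Hodge polytope, and these faces are disjoint by regularity. So we may take $h$ to be an eigenvector for $\cT^\sph$ and for the spherical Hecke algebra of $L$.

Up to twist, $h$ then defines a map to $\hPi$ from the universal unitary completion of $(\text{c-Ind}\Sym^k)/(T_p-a)$ for some $a$. If $a$ is a unit, this completion is an ordinary representation with scalar endomorphisms \cite{BE}. If not, it is $\Pi(r)$ with $r$ absolutely irreducible, of weights $\{1,-k\}$ in our normalisation \cite{BB,Pas09}. In both cases $h$ is an eigenvector for $\cT$. Hence $\cT$ is reduced and these points are dense.

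Let $\mathfrak q$ be a minimal prime. Then $\Pi^\vee[\mathfrak q]$ is a non-zero submodule of a projective $\cO[[L_0]]$-module, so it has dimension $1+\dim L=g+4$. Its quotient by a system of parameters of $\cT/\mathfrak q$ is dual to a finite length representation of $\GL_2(\Qp)$, so has dimension at most $1$. Each parameter lowers the dimension by at most one \cite[Appendix A]{GN}. Thus $\dim\cT/\mathfrak q\ge g+3$.

Finally, the points with $a$ a unit lie in the support of the dual of the Borel-ordinary part of $\Pi$. This module is finite over $\cT$ by (P1), and also over the Iwasawa algebra of a torus of rank $g+1$. So its support has dimension at most $g+2$, and the remaining points are still dense.
\end{proof}

\subsection{Depleted forms}

Let $\omega_W$ be the automorphic bundle attached to $(W^U)^\vee$. Put $S_W=\varinjlim_{K_p}H^0(\omega_W\otimes\Omega^d)_\fm$, formed on the canonical model over $E$. This is a space of holomorphic cusp forms. The Hodge--Tate map of the universal abelian scheme gives $W^\vee\otimes\widehat\cO\to\omega_W\otimes\widehat\cO$ on the pro-\'etale site. Composing with the edge map of the Hodge--Tate spectral sequence, we get
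\[ \HT:H_W\otimes_{\Qp}C(d)\longrightarrow S_W\otimes_{\Qp}C. \]
It is the projection onto the extreme term of the Hodge--Tate decomposition, and identifies $(H_W\otimes C(d))^{\Gamma_p}$ with $S_W$. See \cite[Theorem VI.6.2]{FC} and \cite{LLZ}, and \cite[\S5]{DRW} for this description. We let all operators at $p$ act on $F\in S_W$ through $F\otimes w$, except that $mF$ below denotes the smooth translate.

\begin{definition}
Let $\cS_W$ be the space of $F\in S_W$ which are fixed by $N_0$, by $\Mir$ and by $e$, and are killed by $\cU_Q$. Put $\cS=\bigoplus_W\cS_W$.
\end{definition}

By \eqref{eq:control}, we have
\begin{equation}\label{eq:S}
\cS_W=(\hPi_W^{\mathrm{dep}}\otimes C(d))^{\Gamma_p},
\end{equation}
where $\hPi_W^{\mathrm{dep}}$ is the space of locally $W^N$-algebraic vectors fixed by $\Mir$ and killed by $\cU_Q$. So $\cT$ acts on $\cS$.

Let $F_T\in(W^U)^\vee\otimes C$ be the coefficient of $q^T\bigwedge_{i\le j}d\log q_{ij}$ in the expansion of $F$ at the standard cusp. An \emph{index} is a pair $(T,m)$, with $T$ a rational symmetric matrix and $m\in M(\Af)$, such that $T[m_p]$ has entries in $\Zp$. For $F$ fixed by $N'_0U_0$, put
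\[ a_F(T,m)=\vol(m_pU_0m_p^{-1})^{-1}\,\langle(mF)_T,\;m_pw\rangle . \]
These are the Fourier coefficients of $F$ viewed as a $p$-adic form. The group $U_0$ acts trivially on the coefficient $(mF)_T$, so the volume factor absorbs the sums over $U$ in the Hecke operators. Thus
\begin{equation}\label{eq:hecke}
a_{\cU_PF}(T,m)=\sum_{y\in N'_0/tN'_0t^{-1}}a_F(T,myt),\qquad a_{\cU_QF}(T,m)=a_F(T,m\delta(p)).
\end{equation}
The Galois group acts on the cusp through $\delta\circ\chi$, so $a_F(T,m)\in E$ for $F\in\cS$. The translates of $w$ by any open subgroup of $M_0$ span $W^U$, and the translates of the cusp by $\delta(\Zp^\times)$ meet all connected components. Hence $F\in\cS_W$ is determined by its coefficients.

\begin{definition}
Let $\ba(T,m)\in\Hom_E(\cS,E)$ be the functional $F\mapsto a_F(T,m)$, and let $\cN$ be the $\cT$-module generated by all the $\ba(T,m)$. We call the collection $(\ba(T,m))$ the \emph{universal eigenform}.
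\end{definition}

An eigenform $F$ with eigenvalues $x$ defines a linear form on $\cN\otimes k(x)$, which sends the universal eigenform to the expansion of $F$. The whole problem is to show that $\cN$ is small.

\section{Kirillov functionals}

Write $\mathbb W$ for Witt vectors. Let $A^+=\mathbb W(\cO_C^\flat)$ and $A=\mathbb W(C^\flat)$, and let $\theta:A^+\to\cO_C$ be Fontaine's map. Fix a basis $\varepsilon$ of $\Zp(1)$, and put $\mu_n=[\varepsilon]^{p^n}-1$ and $\mu=\mu_0$. Let $\mathfrak J\subset A^+$ be the ideal generated by the $[a]$ with $|a|<1$. For an $A^+$-module $Z$ put $Z_*=\Hom(\mathfrak J,Z)$; this functor inverts almost isomorphisms. Define
\[ A^-=\varinjlim_s\ \cO\otimes\big(A/(p^sA+A^+)\big)_*, \]
with transition maps given by multiplication by $p$. We need two properties.

First, the inverse limit of $A^-[p^s]$ under multiplication by $\mu$ is $\cO\otimes A/p^s$. This holds because $A^+/p^s$ is $\mu$-adically complete, and inverting $\mu$ in it gives $A/p^s$.

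Second, Frobenius $\varphi$ is bijective on $A^-$ and has no non-zero periodic points. Indeed, each element $z$ is killed by some $[a]\ne0$, so $\varphi^{-n}z$ is killed by $[a^{1/p^n}]$. A periodic element is therefore killed by $\mathfrak J=\mathfrak J^2$, and so is zero.

\begin{definition}
A \emph{Kirillov functional} is an $\cO$-linear map $\kappa:\Pi\to A^-$ such that, for $b\in\Zp$ and $\sigma\in\Gamma_p$,
\[ \kappa(u_bv)=[\varepsilon]^b\kappa(v),\qquad \kappa(\delta(p)*v)=\varphi\kappa(v),\qquad \kappa\big(\sigma\,\delta(\chi(\sigma))v\big)=\chi(\sigma)^{1-d}\,\sigma\kappa(v). \]
These form a $\cT$-module $\Kir$.
\end{definition}

The module $\bV(\Pi)$ has two commuting actions of $\Gamma_p$, one from Colmez's functor and one from \'etale cohomology. We give it the diagonal action, and put
\[ \cM=\Hom_\cO\big(\bV(\Pi),(E/\cO)(1-d)\big). \]
Let $\mathfrak a$ be the Jacobson radical of $\cT$. By exactness, $\cM/\mathfrak a\cM$ is dual to $\bV(\Pi[\mathfrak a])$, which is finite by (P1). So $\cM$ is finitely generated over $\cT$.

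\begin{proposition}\label{prop:kir}
There is a $\cT$-linear injection $\Kir\hookrightarrow\cM^{\Gamma_p}$.
\end{proposition}

\begin{proof}
The representation $\Pi$ is the union of the finite length representations $\Pi'=\Pi[\mathfrak a^n]$. We recall the definition of $\bV(\Pi')$ from \cite[\S IV]{Col}. Choose a finite $\GL_2(\Zp)$-stable submodule generating $\Pi'$. Let $I$ be its span under the monoid generated by $\Mir$ and $\delta(p)$, and put $X=u_1-1$. Then $I^\vee$ is finite over $\cO[[X]]$, and $I^\vee[1/X]$ does not depend on the choice. Its dual
\[ D=\varprojlim\big(I\xleftarrow{X}I\xleftarrow{X}\cdots\big) \]
is an \'etale $(\varphi,\Gamma)$-module, with $\varphi$ and $\Gamma$ induced by $\delta(p)$ and $\delta(\Zp^\times)$. One has $\bV(\Pi')=(D\otimes A)^{\varphi=1}$, where $X$ acts on $A$ as $\mu$.

Let $\kappa\in\Kir$. On inverse limits it induces a map $D\to A\otimes E/\cO$ compatible with $X$ and $\varphi$. Extending scalars to $A$ and taking $\varphi$-invariants gives $\bV(\Pi')\to E/\cO$. This construction is functorial in $\Pi'$, so it defines a $\cT$-linear map $\Kir\to\cM$. The third axiom says that the image is fixed by $\Gamma_p$.

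Suppose $\kappa$ maps to zero. Since $\bV(\Pi')$ spans $D\otimes A$, the map on $D$ is zero. So $\kappa$ kills the image of $D$ in $I$. This image has finite index, because the $X$-power torsion of $I^\vee$ is finite. Thus $\kappa(I)$ is a finite $\varphi$-stable subset of $A^-$, and must be zero. Any vector of $\Pi$ lies in some such $I$, so $\kappa=0$.
\end{proof}

\section{The universal eigenform}

\subsection{Restriction to the cusp}

For a rational symmetric $T$, let $\psi_T(u(X))=[\varepsilon]^{\tr TX}$. For a lattice $\Lambda\subset U(\Qp)$, let $I_T(\Lambda)\subset A^+$ be the ideal generated by the $\psi_T(u)-1$ with $u\in\Lambda$. In the following lemma the tame level may be any group containing $\delta(\widehat\ZZ^{p,\times})$.

\begin{lemma}\label{lem:cusp}
There are maps, compatible as $s$ varies,
\[ c_{T,\Lambda}:H^d(Y_{K^p\Lambda},\cO/p^s)\longrightarrow\cO\otimes\big(A^+/(p^s,I_T(\Lambda))\big)_* \]
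with the following properties.
\begin{enumerate}[(i)]
\item $c_{T,\Lambda}(uv)=\psi_T(u)\,c_{T,\Lambda}(v)$ for $u\in U(\Qp)$.
\item For $\Lambda'\subset\Lambda$, the trace from $\Lambda'$ to $\Lambda$ corresponds to reduction modulo $I_T(\Lambda)$. Pullback corresponds to multiplication by $\sum_{u\in\Lambda/\Lambda'}\psi_T(u)$.
\item $c_{T,p\Lambda}(\delta(p)v)=\varphi\,c_{T,\Lambda}(v)$.
\item $c_{T,\Lambda}\big(\sigma\,\delta(\chi(\sigma))v\big)=\chi(\sigma)^{-d}\,\sigma c_{T,\Lambda}(v)$ for $\sigma\in\Gamma_p$.
\item Suppose $\tr(TX)\in\Zp$ for $u(X)\in\Lambda$. If $h\in H_W^\Lambda$ and $w'\in W^U$, then, in the limit over $s$,
\[ \theta\,c_{T,\Lambda}(h\otimes w')=\vol(\Lambda)^{-1}\langle\HT(h)_T,w'\rangle. \]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a smooth cone of positive definite matrices, with dual coordinates $x_i=q^{T_i}$ for $1\le i\le d$. Mumford's construction \cite{FC} gives an abelian scheme $\mathbf G_m^g/q$ over $\Zp[[x_1,\dots,x_d]][1/x_1\cdots x_d]$. Its level structures send the $e_i$ to roots of unity and the $f_i$ to roots of the periods. The $K^p$-level structure descends to this ring, by our assumption on $K^p$.

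Let $\mathfrak k$ be the perfection of $\mathbf F_p[[x_1,\dots,x_d]][1/x_1\cdots x_d]$. Put $R=\mathbb W(\mathfrak k)\mathbin{\hat\otimes}\cO_C$ and $Z=\operatorname{Spa}(R[1/p],R)$. This is affinoid perfectoid, with $A_{\inf}(R)=\mathbb W(\mathfrak k)\mathbin{\hat\otimes}A^+$. Since $R$ contains all $p$-power roots of unity and of the periods, we obtain a map $\iota$ from $Z$ to the Siegel tower of infinite level at $p$.

There are three kinds of automorphisms of $Z$. An element $u\in U(\Qp)$ multiplies $q^T\in A_{\inf}(R)$ by $\psi_T(u)$. A $C$-linear map $\phi$ sends $q^T$ to $q^{pT}$. An element $\sigma\in\Gamma_p$ acts on the coefficients. On points $z$ they satisfy
\[ \iota(uz)=\iota(z)\,u,\qquad \iota(\phi z)\,\delta(p)=\iota(z),\qquad \sigma\iota(z)=\iota(\sigma z)\,\delta(\chi(\sigma)). \]
The last relation, and the first for $u\in U_0$, are read off from the level structure. The second comes from the $p$-th power isogeny $\mathbf G_m^g/q\to\mathbf G_m^g/q^p$, whose effect on the tame level structure lies in $K^p$. Conjugating by $\phi$ then gives the first relation for all $u$.

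Pull $v$ back to $Z/\Lambda$ and map it to the cohomology of the sheaf $\mathbb A_{\inf}/p^s$. This sheaf is almost acyclic on affinoid perfectoids \cite{Sch}. So we obtain a $\varphi$-invariant element of $\cO\otimes H^d(\Lambda,A_{\inf}(R)/p^s)_*$. The group $\Lambda$ is isomorphic to $\Zp^d$; we orient it by the appropriate $p$-power multiple of $\bigwedge_{i\le j}dX_{ij}$. Then $H^d(\Lambda,-)$ is the functor of coinvariants. Taking the coefficient of $q^T$ defines $c_{T,\Lambda}(v)$.

Now (i) is clear, and (ii) is the usual description of corestriction and restriction in top degree. The second relation above gives $c_{T,p\Lambda}(\delta(p)v)=c_{pT,\Lambda}(v)$. By $\varphi$-invariance this equals $\varphi c_{T,\Lambda}(v)$, proving (iii). The third relation gives (iv), since $\sigma$ conjugates $u(X)$ to $u(\chi(\sigma)X)$ and so multiplies the orientation class by $\chi(\sigma)^{-d}$.

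For (v), the Hodge--Tate filtration on $Z$ is the constant one spanned by the $e_i$. So $W^\vee\otimes\widehat\cO\to\omega_W\otimes\widehat\cO$ pulls back to the projection $W^\vee\to(W^U)^\vee$. The edge map is inverse to the $d$-th exterior power of the natural map $\Omega^1\to H^1(\widehat\cO(1))$. This map is functorial, being defined by the cotangent complex \cite[\S8.2]{BMS}. It sends $d\log q_{ij}$ to the Kummer cocycle $X\mapsto X_{ij}$. The $x_i$ form a $p$-basis of our base ring, so the $d\log q_{ij}$ are a basis of its completed differentials. The product of their Kummer cocycles is $\vol(\Lambda)^{-1}$ times the orientation class. This proves (v), with a universal sign absorbed into $\HT$.
\end{proof}

\subsection{Passing to the ordinary part}\label{ss:ord}

A Kirillov functional should correspond to the degenerate matrix $\operatorname{diag}(0,\dots,0,1)$, at which cusp forms have no Fourier coefficient. However, $\cU_P$ moves every index $p$-adically towards the line spanned by this matrix, and $\cU_P$ is invertible on $\Pi$.

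\begin{proposition}\label{prop:lift}
There is a $\cT$-linear map $\Kir\to\Hom_E(\cS,E\otimes C)$ whose image contains every $\ba(T,m)$.
\end{proposition}

\begin{proof}
Let $\kappa\in\Kir$. On $\Pi^\Mir[p^s]$ it takes values in the $\mu$-torsion of $A^-[p^s]$, which is $\mu^{-1}\cdot\cO\otimes(A^+/(p^s,\mu))_*$. Remove the factor $\mu^{-1}$, apply $\theta$, and pass to the limit over $s$. This gives a map $\hPi^\Mir\to E\otimes C$. Extending it $C$-linearly and using \eqref{eq:S}, we get a functional on $\cS$, which depends $\cT$-linearly on $\kappa$. It remains to construct a preimage of each $\ba(T,m)$.

\emph{Step 1: definition.} Let $\Lambda_n=\{u(X)\in U_0:X_{gg}\in p^n\Zp\}$, which is normalised by $N'_0$. For $\gamma\in M(\Af)$ and $v\in\pi^{\Lambda_n}$, put
\[ c_n(\gamma;v)=c_{T,\gamma_p\Lambda_n\gamma_p^{-1}}(\gamma v). \]
The tame level of $\gamma v$ still contains $\delta(\widehat\ZZ^{p,\times})$, as $\delta$ is central in $M$. If $T[\gamma_p]$ has a unit in position $(g,g)$ and all its other entries lie in $p^n\Zp$, then the ideal $I_T$ occurring here is $(\mu_n)$. The sum over $U'_0$ in $\cU_P$ is a trace. So for $v$ also fixed by $N_0$, Lemma \ref{lem:cusp}(ii) gives
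\begin{equation}\label{eq:dist}
c_n(\gamma;\cU_Pv)=\sum_{y\in N'_0/tN'_0t^{-1}}c_n(\gamma yt;v).
\end{equation}

For $y\in N'_0$, let $b_y$ be the $(g,g)$ entry of $T[m_py]$. Modulo $p^j$ it depends only on the class of $y$ in $N'_0/t^jN'_0t^{-j}$. If $b_y$ is a unit, put $\gamma_{y,j}=m\,y\,t^j\,\delta(b_y)^{-1}$. Then $T[(\gamma_{y,j})_p]$ has $(g,g)$ entry $1$ and all other entries in $p^j\Zp$.

Given $v\in\Pi$, choose $n\geq1$ such that $v$ is fixed by $\Lambda_n$ and by $\delta(1+p^n\Zp)$. The same then holds for all $\cU_P^{-j}v$. For $j\ge n$, define
\begin{equation}\label{eq:kappa}
\kappa(v)=\mu_n^{-1}\sum_{\substack{y\in N'_0/t^jN'_0t^{-j}\\ b_y\in\Zp^\times}}c_n\big(\gamma_{y,j};\,\cU_P^{-j}v\big)\ \in A^-.
\end{equation}
Changing a representative $y$ multiplies $\gamma_{y,j}$ on the right by an element of $N'_0\,\delta(1+p^j\Zp)$, which has no effect. The sum is independent of $j$, by \eqref{eq:dist} and the relation
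\[ \gamma_{y,j}\,y'\,t\ \in\ \gamma_{y'',j+1}\,\delta(1+p^j\Zp),\qquad y''=y\,t^jy't^{-j}. \]
It is independent of $n$, since for $j>n$, Lemma \ref{lem:cusp}(ii) multiplies each term by $\sum_{i=0}^{p-1}[\varepsilon]^{ip^n}=\mu_{n+1}/\mu_n$ when $n$ is replaced by $n+1$.

\emph{Step 2: $\kappa$ is a Kirillov functional.} All the operators involved commute with $\cU_P$. The first axiom follows from (i), because the $(g,g)$ entry is $1$. Next, $\delta(p)*v$ is the trace of $\delta(p)v$ from $p\Lambda_n$ to $\Lambda_{n+1}$. So for $j>n$, parts (ii) and (iii) give
\[ c_{n+1}(\gamma_{y,j};\delta(p)*v)=\varphi\,c_n(\gamma_{y,j};v). \]
Since $\varphi(\mu_n)=\mu_{n+1}$, the second axiom follows. The third follows from (iv) and the congruence $\sigma(\mu_n)/\mu_n\equiv\chi(\sigma)\bmod\mu_n$.

\emph{Step 3: $\kappa$ maps to $\ba(T,m)$.} Let $v$ be fixed by $\Mir$, and take $n=j=1$. Then $c_1=(\mu_1/\mu)\,c_0$ in each term of \eqref{eq:kappa}, and the factors $\delta(b_y)$ may be dropped. Hence
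\[ \kappa(v)=\mu^{-1}\sum_{b_y\in\Zp^\times}c_0(myt;\cU_P^{-1}v). \]
By (v), the functional attached to $\kappa$ sends $F\in\cS$ to $\sum_{b_y\in\Zp^\times}a_{F'}(T,myt)$, where $F'=\cU_P^{-1}F$. If $p\mid b_y$, then $T[m_pyt]$ is divisible by $p$. In that case \eqref{eq:hecke} gives
\[ a_{F'}(T,myt)=a_{\cU_QF'}(T,myt\,\delta(p)^{-1})=0. \]
So we may sum over all $y$. By \eqref{eq:hecke} again, the result is $a_F(T,m)$.
\end{proof}

\subsection{Finiteness and rank}

\begin{theorem}\label{thm:main}
Assume Hypothesis \ref{hyp}.
\begin{enumerate}[(i)]
\item The module $\cN$ of Fourier coefficients is finitely generated over $\cT$.
\item There is a dense open subset of $\Spec\cT$ such that, at each good point $x$ in it, the pairing between $\cN\otimes k(x)$ and the classical eigenspace $\cS[x]$ is perfect. In particular, the generic rank of $\cN$ on the component through $x$ is $\dim\cS[x]$.
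\end{enumerate}
\end{theorem}

\begin{proof}
By Propositions \ref{prop:kir} and \ref{prop:lift}, $\cN$ is a subquotient of $\cM^{\Gamma_p}$. This proves (i).

As $\cT$ is reduced, there is a dense open set on which $\cN$, $\cM^{\Gamma_p}$ and $\cM/\cM^{\Gamma_p}$ are locally free. Let $x$ be a good point in it, of weight $W$, and enlarge $E$ so that $k(x)=E$. By (P2) we have $\hPi[x]=\Pi(r_x)\otimes H_x$ for a finite-dimensional Galois representation $H_x$. The locally algebraic vectors of $\Pi(r_x)$ are $W^N$ tensored with an unramified principal series \cite[\S VI.6]{Col}. By the Kirillov model, those fixed by $\Mir$ and killed by $\cU_Q$ form a line. So $H_x$ is Hodge--Tate by \eqref{eq:control}, and by \eqref{eq:S} the multiplicity of the weight $-d$ in $H_x$ is $\dim\cS[x]$.

By exactness of $\bV$, we have $\cM\otimes k(x)=\Hom(r_x\otimes H_x,E(1-d))$. Hence
\begin{equation}\label{eq:bound}
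\dim\cN\otimes k(x)\ \le\ \dim\cM^{\Gamma_p}\otimes k(x)\ \le\ \dim\Hom_{\Gamma_p}\big(H_x,\,r_x^\vee(1-d)\big).
\end{equation}
Call the last number $n$. As $r_x$ is absolutely irreducible, $H_x$ surjects onto $n$ copies of $r_x^\vee(1-d)$. Each copy has $-d$ as a Hodge--Tate weight, so $n\le\dim\cS[x]$. On the other hand, $\cS[x]$ injects into the dual of $\cN\otimes k(x)$, since forms of weight $W$ are determined by their coefficients. So all these inequalities are equalities.
\end{proof}

The Banach space $\Hom_{\mathrm{cts}}(\cN,E)$ is a $p$-adic completion of $\cS$. Part (ii) says that, at a general good point, all its eigenvectors are classical. Choosing generators of $\cN$ among the $\ba(T,m)$ gives the following.

\begin{corollary}
There is a finite set $\Xi$ of indices such that every $\cT$-eigenform $F\in\cS\otimes\overline\QQ_p$, of any weight and any level at $p$, satisfies
\[ \sup_{(T,m)}|a_F(T,m)|=\max_{(T,m)\in\Xi}|a_F(T,m)|. \]
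\end{corollary}

\section{P-adic L-functions for $\GSp_4$}

From now on $g=2$, and we assume that the residual representation $\bar\rho$ attached to $\fm$ is absolutely irreducible. The automorphic representations contributing to $H_W$ are then of general type. By \cite{Wei}, all constituents of $H_x$ are isomorphic to one $4$-dimensional representation $\rho_x$, which has $-3$ among its Hodge--Tate weights.

\subsection{Comparison with the spherical Hecke algebra}\label{ss:sph}

\begin{proposition}\label{prop:genus2}\
\begin{enumerate}[(i)]
\item The $\cT$-module $\cN$ is faithful. In tame level $1$ it has generic rank one on every component.
\item The ring $\cT$ is finite over $\cT^\sph$. If $\bar\rho|_{\Gamma_p}$ has pairwise distinct constituents, each local factor of $\cT$ is a quotient of $\cT^\sph$.
\end{enumerate}
\end{proposition}

\begin{proof}
At a good point $H_x\ne0$, so $\cS[x]\ne0$. Faithfulness follows from Theorem \ref{thm:main}(ii). In tame level $1$, the point $x$ determines the automorphic representation away from $p$. It also determines the component at $p$, as the unique constituent of an unramified principal series with non-zero ordinary part. So $\dim\cS[x]=1$ by multiplicity one for $\GSp_4$ \cite{GT}. (This is our only use of Arthur's classification in this proposition.)

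By \eqref{eq:bound}, $r_x^\vee(-2)$ is a constituent of $\rho_x|_{\Gamma_p}$ for a dense set of $x$. The characteristic polynomials of the $\rho_x$ interpolate to polynomials over $\cT^\sph$, by the Chebotarev density theorem. As $\cT$ is reduced, they are divisible by those of $\mathbf r^\vee(-2)$. So the values of $\mathbf r$ are integral over $\cT^\sph$. The centre of $L$ is generated by the centres of $G$ and of $\GL_2$, which act through $\cT^\sph$ and through $\chi^{-1}\det\mathbf r$ respectively. Hence $\cT$ is topologically generated over the compact ring $\cT^\sph$ by finitely many integral elements, and is finite over it.

For the last claim, fix a local factor. Choose $\sigma\in\cO[\Gamma_p]$ acting as $1$ on the constituents of $\bar r^\vee(-2)$ and as $0$ on the other constituents of $\bar\rho|_{\Gamma_p}$. By Hensel's lemma, some polynomial $\epsilon$ in $\sigma$ over $\cT^\sph$ projects each $(\rho_x|_{\Gamma_p})^{\mathrm{ss}}$ onto $r_x^\vee(-2)$. Then the trace of $\gamma\in\Gamma_p$ on $\mathbf r^\vee(-2)$ is $\tr\rho(\epsilon\gamma)$, which lies in the image of $\cT^\sph$.
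\end{proof}

\begin{corollary}
Let $\cS^\circ\subset\cS$ consist of the forms with all coefficients in $\cO$. Then the Hecke eigenspace $(\cS^\circ\otimes\mathbf F)[\fm]$ is finite-dimensional.
\end{corollary}

\begin{proof}
Hecke operators away from $p$ act on Fourier coefficients by $p$-integral formulae. So the closed $\cO$-span $\cN^\circ$ of the $\ba(T,m)$ is a $\cT^\sph$-submodule of $\cN$. The ring $\cT^\sph$ is Noetherian by the Eakin--Nagata theorem, so $\cN^\circ$ is finite over it. The eigenspace embeds in the dual of $\cN^\circ/\fm\cN^\circ$.
\end{proof}

\subsection{Bessel periods}

Suppose now that the tame level is $1$. Let $\fo=\ZZ\vartheta+\ZZ$ be an order in an imaginary quadratic field $\cK$. Put $\fo_n=\ZZ p^n\vartheta+\ZZ$ and $\cG=\varprojlim\Pic(\fo_n)$. Let $T_0$ be the matrix of the norm form $\mathrm{Nm}$ in the basis $(\vartheta,1)$. We embed $\cK^\times$ in $M$ by letting $A$ be multiplication by $\tau$ and $\nu=\mathrm{Nm}\,\tau$. Then $T_0[\tau]=T_0$.

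Let $\omega:\Zp^\times\to\cT^\times$ give the action of the centre of $G$, viewed as an id\`ele class character. It is even, so we may fix a square root. For a finite id\`ele $\tau$ of $\cK$, put
\[ \mathbf b(\tau,n)=\omega^{-1/2}(\mathrm{Nm}\,\tau)\;\cU_P^{-n}\;\ba(T_0,\tau t^n)\ \in\cN. \]
This is invariant under $\cK^\times$, by automorphy and because $\cK^\times$ preserves the volume form of $U$. It is also invariant under $\Af^\times$ and $\widehat\fo^{p,\times}$.

Let $F\in\cS_W\otimes\overline\QQ_p$ be a $\cT$-eigenform, with $\cU_P$-eigenvalue $\alpha$, and write $tw=\lambda w$. The space $W^U$ is a twist of the $k$-th symmetric power of the standard representation. The eigenlines of $\cK^\times$ in the standard representation are not coordinate lines. So each of the $k+1$ eigenlines of $\cK^\times$ in $W^U$ contains a unique vector
\[ w'=w+(\text{terms of lower weight}). \]
Call a character $\psi$ of $\cG$ \emph{critical} for $F$ if, for one of these $w'$, the character $\psi^{\mathrm{alg}}$ defined by
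\[ \psi^{\mathrm{alg}}(\tau)\,w'=\psi(\tau)\,\omega_F^{-1/2}(\mathrm{Nm}\,\tau)\,\tau_pw' \]
is locally constant. These are the $\psi$ of infinity type $(j,-j)$ with $|j|\le k/2$, of any $p$-power conductor.

\begin{theorem}\label{thm:bessel}
There is a measure $\Theta\in\cN[[\cG]]$ given by
\[ \int f\,d\Theta=\lim_{n\to\infty}\sum_{\tau\in\Pic(\fo_n)}f(\tau)\,\mathbf b(\tau,n). \]
For every eigenform $F$ as above, every $\psi$ critical for $F$, and all large $n$, we have
\begin{equation}\label{eq:interp}
\Theta(\psi)(F)=\Big(\frac{p^3\lambda}{\alpha}\Big)^{n}\sum_{\tau\in\Pic(\fo_n)}\psi^{\mathrm{alg}}(\tau)\,\big\langle(\tau t^nF)_{T_0},\,w'\big\rangle.
\end{equation}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main}, $\cN$ is compact. Its topology is therefore that of pointwise convergence on $\cS$, and we may test convergence on one form $F\in\cS_W$.

The coefficients of the forms in $\cT F$ are uniformly bounded. They stay bounded if $w$ is replaced by another vector of $W^U$, since such a vector is a combination of translates of $w$ by elements of $M_0$ fixing these forms. So the functions $m\mapsto a_{\cU_P^{-n}F}(T_0,m)$ are uniformly continuous under right translation by $M_0$, uniformly in $n$.

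For $n\ge1$, the kernel of $\Pic(\fo_{n+1})\to\Pic(\fo_n)$ is represented by the elements $\tau_y=1+p^ny\vartheta$ at $p$, with $y$ modulo $p$. Write $[y]\in N'_0$ for the element with $A=\left(\begin{smallmatrix}1&y\\0&1\end{smallmatrix}\right)$. Computing in the basis $(p^n\vartheta,1)$ gives
\begin{equation}\label{eq:orbit}
\tau_y\,t^n=t^n\,[y]\,\beta,\qquad \tau_y\,t^{n+1}=t^n\,[y]\,t\,\beta'\qquad(y\in\Zp),
\end{equation}
where $\beta,\beta'\in M_0$ have $A$ lower triangular and are congruent to $1$ modulo $p^n$. By the first identity, the $n$-th sum depends on the representatives only up to an error tending to $0$. By the second identity and \eqref{eq:hecke}, the difference of consecutive sums tends to $0$. So the limit exists.

For \eqref{eq:interp}, note that $\lambda^nt^{-n}w'=w+O(p^n)$. So we may replace $w$ by this vector in the $n$-th sum without changing the limit. Since $\vol(t^nU_0t^{-n})=p^{-3n}$, the sum becomes the right side of \eqref{eq:interp}. For large $n$, the element $\beta'$ fixes $F$ and $\psi^{\mathrm{alg}}(\tau_y)=1$. Then \eqref{eq:orbit} and $\cU_PF=\alpha F$ show that this expression is independent of $n$.
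\end{proof}

By Proposition \ref{prop:genus2}, we can choose $\ba\in\cN$ and a non-zero-divisor $\Delta\in\cT$ with $\Delta\cN\subset\cT\ba\cong\cT$. Then
\[ \mathcal L=\Theta/\ba\ \in\ \Delta^{-1}\cT[[\cG]] \]
is a meromorphic function on the product of the big Klingen eigenvariety with the character space of $\cG$. At a classical point where $\Delta\neq0$, its value is the right side of \eqref{eq:interp} for the eigenform normalised by $\ba(F)=1$.

\begin{remark}
The sum in \eqref{eq:interp} is the Bessel period of $t^nF$ against $\psi$, up to the normalisation of measures. By the refined Gross--Prasad formula of Furusawa and Morimoto \cite{FM}, the square of its absolute value is
\[ \langle F,F\rangle\,\frac{L(\frac12,F\times\theta_\psi)}{L(1,F,\mathrm{Ad})\,L(1,\eta_{\cK})} \]
times an explicit constant and a product of normalised local integrals. Here $F$ is twisted to have trivial central character, $\theta_\psi$ is the CM form attached to $\psi$, and $\eta_\cK$ is the quadratic character of $\cK$. So $\mathcal L$ is a square-root $p$-adic $L$-function of the kind predicted in \cite{Loe}, for the self-dual twist of $\rho\otimes\operatorname{Ind}\psi$. The critical $\psi$ are those for which the Klingen-ordinary plane of $\rho$, tensored with $\operatorname{Ind}\psi$, is a Panchishkin subrepresentation.
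\end{remark}

\begin{remark}
For forms of scalar weight unramified at $p$, the local integral at $p$ is evaluated in \cite{HY}, and it has the shape predicted by Coates and Perrin-Riou. Formula \eqref{eq:interp} holds much more widely, including when the representation of the Levi subgroup is supercuspidal. We have not evaluated the local integral in that generality.
\end{remark}

\end{document}
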